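# Strictifying equivariant homotopy algebras and rings to ordinary categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guillou, May, Merling and Osorno strictify pseudoalgebras over operads in $G$-categories. We strictify algebras in $G$-spaces and $G$-∞-categories, and the output is still a strict algebra in ordinary $G$-categories. This works for every discrete group and every Σ-free operad. It also works for ring structures, which gives a multiplicative and equivariant form of Thomason's theorem. Finally, we transfer the Thomason model structure to algebras over any reduced Σ-free $G$-operad, answering a question of Lenz for these operads.

## 1. Introduction

Let $G$ be a discrete group. The main theorem of [GMMO] (Theorem 0.2) replaces each pseudoalgebra over a reduced operad in $G$-categories by an equivalent strict algebra. For finite $G$ and the equivariant Barratt–Eccles operad $\mathcal P_G$, it produces genuine $E_\infty$ $G$-spaces and $G$-spectra from symmetric monoidal $G$-categories (Theorem 0.5).

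### Best previous results

- Permutative categories model all connective spectra (Thomason [T2]) and all $E_\infty$-spaces (Mandell [Man]).
- For $G=1$ and a Σ-free operad $\mathcal O$ in categories, $\mathcal O$-categories model all $B\mathcal O$-spaces (Fiedorowicz–Stelzer–Vogt [FSV]).
- For finite $G$, genuine symmetric monoidal $G$-categories model all genuine $E_\infty$ $G$-spaces and all connective $G$-spectra (Lenz [L]).
- For $G=1$, (symmetric) monoidal relative categories model all (symmetric) monoidal ∞-categories (Arakawa [A]).

Multiplicative properties of Mandell's construction are proved in [E, JY]. I know of no earlier proof that all $E_\infty$ ring spaces come from categories, even for $G=1$. The introduction of [L] also leaves open, already for $G=1$, whether the Thomason model structure transfers to operadic algebras, and whether these have any model structure with its weak equivalences.

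### New results

We consider two kinds of structure in $G$-categories:

- **(a)** a Σ-free operad $\mathcal O$;
- **(b)** an operad pair $(\mathcal C,\mathcal O)$ of Σ-free operads, where the additive operad $\mathcal C$ consists of nonempty chaotic categories.

A *categorical algebra* is a strict algebra in $G$-categories. A *simplicial algebra* is an algebra in $G$-simplicial sets over the nerve of the operad or pair. Maps are strict. A weak equivalence is a map inducing weak homotopy equivalences on all fixed points. The superscript $+$ denotes the marked variant (§2), whose weak equivalences induce equivalences of localized ∞-categories on all fixed points.

**Theorem A.** *In cases (a) and (b), there are a functor $\Psi$ from simplicial to categorical algebras and a natural algebra map*
$$\varepsilon:N\Psi Y\to Y$$
*such that, for every $H\le G$, the map $N(\Psi Y)^H\to Y^H$ is an ∞-categorical localization at the arrows it sends to degenerate edges. The nerve induces equivalences of ∞-categories*
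$$\mathrm{Alg}(G\mathrm{Cat})[w^{-1}]\simeq \mathrm{Alg}(G\mathrm{sSet})[w^{-1}],\qquad
\mathrm{Alg}(G\mathrm{Cat}^+)[w^{-1}]\simeq \mathrm{Alg}(G\mathrm{sSet}^+)[w^{-1}].$$

**Corollary B.**

1. *For every Σ-free operad $\mathcal P$ in $G$-simplicial sets, the homotopy theory of $\mathcal P$-algebras is that of strict algebras over an operad in $G$-categories. This includes all $N_\infty$-operads and all little $V$-discs operads.*
2. *Let $G$ be finite, and let $(\mathcal C,\mathcal O)$ be the chaotic pair on the vertices of a simplicial $E_\infty$ $G$-operad pair. Its categorical algebras are symmetric bimonoidal $G$-categories with invertible distributivity maps, and they model all $E_\infty$ ring $G$-spaces over that pair. In particular, for every $E_\infty$ ring $G$-spectrum $R$, the $E_\infty$ ring $G$-space $\Omega^\infty R$ is weakly equivalent to the nerve of such a category.*
3. *For reduced Σ-free $\mathcal O$, the strictification of [GMMO] followed by the nerve is an equivalence from the homotopy theory of $\mathcal O$-pseudoalgebras to that of simplicial algebras.*

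**Theorem C.** *Let $\mathcal O$ be reduced and Σ-free, for example $\mathcal P_G$. Categorical $\mathcal O$-algebras have a combinatorial model structure in which $f$ is a weak equivalence or fibration exactly when every $\mathrm{Ex}^2N(f^H)$ is one in simplicial sets. The functor $\mathrm{Ex}^2N$ is a right Quillen equivalence to simplicial algebras.*

We work with ordinary $G$-categories, as in [GMMO, §3], rather than general internal categories. Σ-freeness cannot be dropped from Theorem A (Example 6.3).

**Credit for ideas.** Using a free algebra as the set of objects is the device of Isbell, Power and Lack used in [GMMO]. Using Grothendieck constructions as homotopy colimits goes back to Thomason and is central to [FSV, Man]. Lemma 3.1 uses Rezk's classification diagram, as in work of Barwick–Kan and Mazel-Gee. Section 5 uses the standard monoidal envelope of a multicategory, in the spirit of [Man, E, JY].

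## 2. Conventions

**Operads.** We index operads by finite sets, functorially in bijections, with composition
$$\gamma:\mathcal O(K)\times\prod_k\mathcal O(I_k)\to\mathcal O\Big(\coprod_k I_k\Big).$$
An operad is *reduced* if $\mathcal O(\emptyset)=*$, and *Σ-free* if $\Sigma_n$ acts freely on the objects of $\mathcal O(n)$. A category is *chaotic* if there is exactly one arrow between any two objects. Put $\mathbb OA=\coprod_n\mathcal O(n)\times_{\Sigma_n}A^n$.

**Pairs.** An operad pair [May] has $G$-functors $\lambda:\mathcal O(K)\times\prod_k\mathcal C(J_k)\to\mathcal C(\prod_kJ_k)$, natural in bijections. Writing $\mathbf j=(j_k)\in\prod_kJ_k$, they satisfy
$$\lambda(\gamma(o;o_k);c_{kl})=\lambda(o;\lambda(o_k;c_{kl})),\qquad\lambda(1;c)=c,\tag{P1}$$
$$\lambda(o;\gamma(c_k;d_{kj}))=\gamma\big(\lambda(o;c_k);(\lambda(o;d_{k,j_k}))_{\mathbf j}\big),\qquad\lambda(o;1,\dots,1)=1.\tag{P2}$$
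An algebra carries actions of both operads such that, on objects and arrows,
$$o\big(c_k(x_{kj})_j\big)_k=\lambda(o;c_k)\big(o(x_{k,j_k})_k\big)_{\mathbf j}.\tag{D}$$
Formula (D) makes $\mathbb CX$ the free $(\mathcal C,\mathcal O)$-algebra on an $\mathcal O$-algebra $X$.

**Free algebras.** A *plain* algebra is one over the underlying nonequivariant operad or pair. The free plain algebra functor is $T=\mathbb O$ in case (a) and $T=\mathbb C\mathbb O$ in case (b). The nerve commutes with products, coproducts and quotients by free group actions. Hence $NTA$ is the free plain simplicial algebra on $NA$. The nerve is also fully faithful on algebras.

**Rigidity.** An object $[o;(u_i)_{i\in I}]$ of $\mathbb OU$ is an isomorphism class of triples $(I,o,(u_i))$. By Σ-freeness, there is exactly one isomorphism between any two representatives. We use it to identify their index sets. Thus, when an operad axiom says that two such objects are equal, their index sets are identified by the canonical bijection appearing in that axiom.

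**Markings.** A marking of a simplicial set is a set $M$ of edges containing the degenerate ones. A marking of a category is one of its nerve. For a quasicategory $Q$, let
$$\mathrm{Map}((Y,M),Q)\subset\mathrm{Fun}(Y,Q)^\simeq$$
be the union of the components of functors inverting $M$. A *marked equivalence* is a marking-preserving map inducing equivalences on these spaces for all $Q$. Equivalently, it induces an equivalence of localizations [HTT, §3.1.3].

If all edges are marked, this means a weak homotopy equivalence. Marking-preserving functors joined by a natural transformation with marked components induce homotopic maps on $\mathrm{Map}(-,Q)$.

A *marked algebra* is an algebra with a $G$-stable marking closed under the operations given by objects of the operads. Its weak equivalences are the maps that are marked equivalences on all fixed points.

## 3. A localization lemma

For $F:D\to\mathrm{Cat}$, the category $\int F$ has objects $(d,x)$ with $x\in Fd$. An arrow $(d,x)\to(d',x')$ is a pair $(\alpha:d\to d',\ \xi:\alpha x\to x')$.

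A chain $(d_0,x_0)\to\dots\to(d_k,x_k)$ determines a $k$-simplex of $NFd_k$, obtained by transporting all its objects and arrows to $Fd_k$. Call this the *pushed chain*. Given a cocone $\mathrm{ev}_d:NFd\to Y$, evaluating pushed chains defines a simplicial map $\varepsilon:N\int F\to Y$. Compatibility with the last face follows from the cocone condition.

For $\sigma\in Y_k$, let $D_\sigma$ be the category of pairs $(d,s)$ with $s\in N_kFd$ and $\mathrm{ev}_ds=\sigma$. Its arrows are the $\alpha$ with $\alpha s=s'$.

**Lemma 3.1.** *Suppose every $D_\sigma$ has an initial object. Then for each marking $M$ of $Y$, the map $(N\int F,\varepsilon^{-1}M)\to(Y,M)$ is a marked equivalence.*

*Proof.* Put $E=\int F$, and let $W$ be the subcategory of arrows $(\alpha,\mathrm{id})$. Let $Z_{k,q}$ be the set of functors $[k]\times[q]\to E$ sending each $\{i\}\times[q]$ into $W$.

For fixed $k$, this is the nerve of the category $Z_k$ of $k$-chains and transformations with components in $W$. Pushing chains defines a functor $p:Z_k\to\coprod_{\sigma\in Y_k}D_\sigma$. Including the chains that lie in a single fibre gives a section $i$. The transport arrows give a transformation $\mathrm{id}\Rightarrow ip$. Therefore $\varepsilon$ induces weak homotopy equivalences $Z_{k,\bullet}\to Y_k$, simplicially in $k$. In other words, the levelwise discrete simplicial space $Y$ is the homotopy colimit over $q$ of the levelwise discrete simplicial spaces $Z_{\bullet,q}$.

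For any simplicial set $S$, the space $\mathrm{Fun}(S,Q)^\simeq$ is naturally the derived mapping space from $S$ to the simplicial space $[k]\mapsto\mathrm{Fun}(\Delta^k,Q)^\simeq$ [JT]. Hence
$$\mathrm{Fun}(Y,Q)^\simeq\simeq\operatorname{holim}_q\mathrm{Fun}(Z_{\bullet,q},Q)^\simeq .$$
Let $M_q$ be the preimage of $M$ in $Z_{1,q}$. Since $Z_{1,0}\to Y_1$ is onto, this equivalence restricts to
$$\mathrm{Map}((Y,M),Q)\simeq\operatorname{holim}_q\mathrm{Map}((Z_{\bullet,q},M_q),Q).$$

Now $Z_{\bullet,q}$ is the nerve of the full subcategory $E_q\subset\mathrm{Fun}([q],E)$ of chains in $W$. The constant-chain functor $c:E\to E_q$ and evaluation $r:E_q\to E$ at $0$ preserve markings. We have $rc=\mathrm{id}$, and the evident transformation $cr\Rightarrow\mathrm{id}$ has marked components. So $c$ is a marked equivalence.

Thus all maps in the cosimplicial diagram are equivalences. Its homotopy limit is therefore its value at $q=0$. ∎

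## 4. The construction for operads

Let $Y$ be a simplicial algebra, in either case (a) or (b). We construct a categorical $\mathcal O$-algebra $\Phi$ over $Y$.

**Words.** Let $\Omega=\coprod_{H\le G}\mathbb N\times G/H$. Every finite $H$-set embeds $H$-equivariantly in $\Omega$. A *letter* is a finite subset $S\subset\Omega$ with a labelling $\sigma:S\to\coprod_kY_k$. Letters form a $G$-set $U$, with $g(S,\sigma)=(gS,g\sigma g^{-1})$.

A *word* is an object $w=[o;(S_i,\sigma_i)_{i\in I}]$ of $\mathbb OU$. Define
$$S(w)=\coprod_iS_i,\qquad A(w)=\coprod_{s\in S(w)}[\dim\sigma(s)],\qquad F(w)=TA(w).$$
The labels give a map $NA(w)\to Y$, and hence a plain algebra map $\mathrm{ev}_w:NF(w)\to Y$.

Let $D$ have the words as objects. An arrow $w\to w'$ is a plain algebra map $\alpha:F(w)\to F(w')$ *over $Y$*, meaning that $\mathrm{ev}_{w'}N\alpha=\mathrm{ev}_w$. Put $\Phi=\int F$, with $\varepsilon:N\Phi\to Y$ as in §3.

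**The $\mathcal O$-action.** For an object $o\in\mathcal O(K)$ we have $S(o(w_k))=\coprod_kS(w_k)$. So $F(o(w_k))$ is the coproduct of the plain algebras $F(w_k)$, with inclusions $\iota_k$. For an arrow $u:o\to o'$ and arrows $(\alpha_k,\xi_k):(w_k,x_k)\to(w'_k,x'_k)$, define
$$o(w_k,x_k)=\big(o(w_k),\,o(\iota_kx_k)\big),\qquad u(\alpha_k,\xi_k)=\Big(\coprod_k\alpha_k,\ u(\iota'_k\xi_k)\Big).\tag{1}$$

The map $\coprod\alpha_k$ is over $Y$, since this can be checked on generators. It carries $o(\iota_kx_k)$ to $o(\iota'_k\alpha_kx_k)$, which is the source of $u(\iota'_k\xi_k)$. For further arrows $v$ and $(\beta_k,\zeta_k)$,
$$v(\iota''_k\zeta_k)\circ\Big(\coprod\beta_k\Big)\big(u(\iota'_k\xi_k)\big)=(vu)\big(\iota''_k(\zeta_k\circ\beta_k\xi_k)\big).$$
So (1) is functorial.

The unit, associativity and symmetry axioms hold for words and within each $F(w)$. By rigidity, the inclusions $\iota$ compose and permute exactly as inclusions into disjoint unions do. Hence those axioms hold strictly for (1).

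The map $\varepsilon$ preserves the action. Indeed, apply a simplex of $N\mathcal O(K)$ to chains in $\Phi$. By (1), the pushed chain of the result is that simplex applied to the images under $\iota_k$ of the individual pushed chains. Moreover, $\mathrm{ev}$ is an algebra map and the $\iota_k$ are over $Y$.

**The $G$-action.** An element $g$ gives an isomorphism $A(w)\cong A(gw)$. Together with its action on the operads, this gives an isomorphism of categories $g:F(w)\to F(gw)$. It satisfies $g(o(x_k))=(go)(gx_k)$ for all operations $o$, and $\mathrm{ev}_{gw}\,g=g\,\mathrm{ev}_w$.

Therefore $g\alpha g^{-1}$ is a plain algebra map over $Y$ whenever $\alpha$ is. Set $g(w,x)=(gw,gx)$ and $g(\alpha,\xi)=(g\alpha g^{-1},g\xi)$. Then (1) and $\varepsilon$ are equivariant.

A map $Y\to Y'$ changes the labels of words and leaves the algebras $F(w)$ unchanged. Thus $\Phi$ is functorial in $Y$ and $\varepsilon$ is natural.

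**Proposition 4.1.** *For every $H\le G$ and every marking $M$ of $Y^H$, the map $(N\Phi^H,\varepsilon^{-1}M)\to(Y^H,M)$ is a marked equivalence.*

*Proof.* The category $\Phi^H$ is the Grothendieck construction of $w\mapsto F(w)^H$ on $D^H$. We check the hypothesis of Lemma 3.1.

Let $\sigma\in Y_k^H$, and choose a $G$-fixed point $\omega\in\Omega$. The word $w_\sigma=[1;(\{\omega\},\sigma)]$ is $H$-fixed, and $F(w_\sigma)=T[k]$. The generating simplex $s_\sigma:[k]\to T[k]$ is $H$-fixed and lies over $\sigma$.

Let $(w,s)$ be another $H$-fixed pair over $\sigma$. There is exactly one plain algebra map $\alpha:T[k]\to F(w)$ with $\alpha s_\sigma=s$. It is over $Y$ because $\mathrm{ev}_ws=\sigma$, and it is $H$-fixed by uniqueness. So $(w_\sigma,s_\sigma)$ is initial. ∎

**Proof of Theorem A in case (a).** Put $\Psi Y=\Phi$. Taking $M$ to be the degenerate edges gives the localization statement.

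For a marked algebra $(Y,M)$, mark $\Psi Y$ by $\varepsilon^{-1}M$. This is a marked algebra because $\varepsilon$ is an equivariant algebra map. By Proposition 4.1, $\varepsilon:N\Psi\Rightarrow\mathrm{id}$ is a natural weak equivalence. In particular, $\Psi$ preserves weak equivalences.

Since $N$ is fully faithful, $\varepsilon_{NX}$ is the nerve of a natural weak equivalence $\Psi NX\to X$. Hence $N$ and $\Psi$ induce inverse equivalences of localizations. Marking all edges gives the unmarked statement. ∎

## 5. The construction for operad pairs

Assume case (b). We cannot also define addition by (1). The expression $a(b+c)$ would use the generators of $a$ once, whereas $ab+ac$ would use them twice. We therefore adjoin formal sums to $\Phi$.

An *$\mathcal O$-multicategory* will mean a symmetric multicategory with an action of $\mathrm{Ob}\,\mathcal O$ on its objects and the following operations. An arrow $u:o\to o'$ of $\mathcal O(K)$ and multimorphisms $f_k:(p_{kj})_{j\in J_k}\to p'_k$ give a multimorphism
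$$u(f_k):\big(o(p_{k,j_k})\big)_{\mathbf j}\to o'(p'_k).$$
These operations must be natural in bijections of index sets and satisfy
$$(vu)\big(g_k\circ(f_{kj})_j\big)=v(g_k)\circ\big(u(f_{k,j_k})\big)_{\mathbf j},\qquad \mathrm{id}_o(\mathrm{id},\dots,\mathrm{id})=\mathrm{id},\tag{M1}$$
$$\gamma(u;u_k)(f_{kl})=u\big(u_k(f_{kl})\big),\qquad 1(f)=f.\tag{M2}$$

### Step 1: plain categorical algebras are $\mathcal O$-multicategories

Since $\mathcal C(J)$ is nonempty and chaotic, the objects $c(x_j)$ for $c\in\mathcal C(J)$ are canonically isomorphic. Define a multimorphism $\xi:(x_j)\to y$ to be a family $\xi_c:c(x_j)\to y$ compatible with these isomorphisms. Any one component can be chosen freely and determines the others. Define
$$(\zeta\circ(\xi_j))_{\gamma(c;d_j)}=\zeta_c\circ c(\xi_{j,d_j}),\qquad u(\xi_k)_{\lambda(o;c_k)}=u(\xi_{k,c_k}).$$

Associativity of the $\mathcal C$-action and (D), applied to arrows of $\mathcal C$, show that these definitions are independent of choices. The multicategory axioms follow from the $\mathcal C$-action axioms. Axiom (M2) follows from (P1) and the $\mathcal O$-action axioms.

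For (M1), the component of the left side at $\lambda(o;\gamma(c_k;d_{kj}))$ is
$$v(\zeta_{k,c_k})\circ u\big(c_k(\xi_{kj,d_{kj}})\big)=v(\zeta_{k,c_k})\circ\lambda(u;c_k)\big(u(\xi_{k,j_k,d_{k,j_k}})\big)_{\mathbf j},$$
by (D). Here $\lambda(u;c_k)$ is the unique arrow $\lambda(o;c_k)\to\lambda(o';c_k)$. So this is the component of the right side at $\gamma(\lambda(o;c_k);\lambda(o;d_{k,j_k}))$. The two indices agree by (P2). The identity condition follows from $\lambda(o;1,\dots,1)=1$.

Plain algebra maps preserve all this structure.

### Step 2: $\Phi$ extends to an $\mathcal O$-multicategory

A multimorphism $(w_j,x_j)_j\to(w',x')$ consists of arrows $\alpha_j:w_j\to w'$ in $D$ and a multimorphism $\xi:(\alpha_jx_j)\to x'$ in $F(w')$. Define
$$((\beta_j),\zeta)\circ((\alpha_{jl}),\xi_j)_j=\big((\beta_j\alpha_{jl}),\ \zeta\circ(\beta_j\xi_j)\big),$$
$$u\big((\alpha_{kj}),\xi_k\big)=\Big(\big(\textstyle\coprod_k\alpha_{k,j_k}\big)_{\mathbf j},\ u(\iota'_k\xi_k)\Big).$$
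On first components, the axioms are identities between maps out of coproducts. On second components, they are the identities of Step 1 in the target algebra, since all the maps $\alpha,\beta,\iota$ are plain algebra maps. The unary multimorphisms recover the $\mathcal O$-algebra $\Phi$.

### Step 3: the algebra $\Psi$

The objects of $\Psi=\Psi Y$ are the objects $z=[c;(p_j)_{j\in J}]$ of $\mathbb C(\mathrm{Ob}\,\Phi)$. By (D), they form an algebra over $(\mathrm{Ob}\,\mathcal C,\mathrm{Ob}\,\mathcal O)$.

An arrow $f:z\to z'$ is a function $\varphi:J\to J'$ together with multimorphisms
$$f_{j'}:(p_j)_{j\in\varphi^{-1}j'}\to p'_{j'}\qquad(j'\in J').$$
Arrows compose by multicategorical composition. Arrows $t$ of $\mathcal C$ and $u$ of $\mathcal O$ act by
$$t(f_l)=\Big(\coprod_l\varphi_l,\ (f_{l,j'})_{l,j'}\Big),\qquad u(f_k)=\Big(\prod_k\varphi_k,\ \big(u(f_{k,j'_k})\big)_{\mathbf j'}\Big).$$
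Both formulas are functorial, the second by (M1).

Each algebra axiom holds on objects. By rigidity, it remains to compare functions and components under the canonical bijections of index sets.

- For the $\mathcal C$-action, use the corresponding properties of disjoint unions.
- For the $\mathcal O$-action, use those of products, together with (M2) and naturality in bijections.
- For (D), both sides have underlying function $\prod_k\coprod_l\varphi_{kl}=\coprod_{\mathbf l}\prod_k\varphi_{k,l_k}$. Both have component $u(f_{k,l_k,j'_k})$ at the index $(l_k,j'_k)_k$.

So $\Psi$ is a strict algebra. The $G$-action and functoriality in $Y$ are inherited from §4. The assignment $p\mapsto[1;p]$ embeds $\Phi$ as a full $G$-subcategory.

### Step 4: the map $\varepsilon$

For $z=[c;(w_j,x_j)]$, put $F(z)=T(\coprod_jA(w_j))$. It has inclusions $\iota_j:F(w_j)\to F(z)$ and an evaluation map to $Y$. Put $x_z=c(\iota_jx_j)$, and let $\theta_z:(\iota_jx_j)\to x_z$ be the multimorphism whose $c$-component is the identity.

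Let $f:z\to z'$ have data $\varphi,(\alpha_j),(\xi_{j'})$. Define $\bar\alpha:F(z)\to F(z')$ and $\bar\xi:\bar\alpha x_z\to x_{z'}$ by
$$\bar\alpha\iota_j=\iota'_{\varphi j}\alpha_j,\qquad\bar\xi\circ\bar\alpha\theta_z=\theta_{z'}\circ(\iota'_{j'}\xi_{j'})_{j'}.\tag{2}$$
The second equation has a unique solution, namely the $c$-component of its right side. By uniqueness, the pairs $(\bar\alpha,\bar\xi)$ compose as in a Grothendieck construction. Evaluating pushed chains therefore defines a natural $G$-map $\varepsilon:N\Psi\to Y$, which extends the one on $N\Phi$.

For an object $d$ of $\mathcal C$, we have $F(d(z_l))=\coprod_lF(z_l)$ and $x_{d(z_l)}=d(\iota_lx_{z_l})$. The pair associated with $t(f_l)$ is $(\coprod\bar\alpha_l,\ t(\iota'_l\bar\xi_l))$. As in §4, it follows that $\varepsilon$ preserves the $\mathcal C$-action.

For the $\mathcal O$-action, let $z=o(z_k)$. The generators of $F(z)$ form the category $\coprod_{\mathbf j}\coprod_kA(w_{k,j_k})$. Folding repeated summands defines a plain algebra map over $Y$,
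$$\nabla:F(z)\to\coprod_kF(z_k).$$
Suppress coproduct inclusions from the notation. Then (D) gives
$$\nabla x_z=o(x_{z_k}),\qquad\nabla\theta_z=o(\theta_{z_k}).$$

Let $(\bar\alpha,\bar\xi)$ be associated with $u(f_k)$. On generators one sees that $\nabla'\bar\alpha=(\coprod\bar\alpha_k)\nabla$. Apply $u$ to the equations (2) for the $f_k$ and use (M1):
$$u(\bar\xi_k)\circ o(\bar\alpha_k\theta_{z_k})=o'(\theta_{z'_k})\circ\big(u(\xi_{k,j'_k})\big)_{\mathbf j'}.$$
Applying $\nabla'$ to (2) for $u(f_k)$ gives the same equation with $\nabla'\bar\xi$ in place of $u(\bar\xi_k)$. Hence $\nabla'\bar\xi=u(\bar\xi_k)$.

So $\nabla$ carries the pushed chain of an $\mathcal O$-product to the $\mathcal O$-product of the pushed chains. Since $\nabla$ is over $Y$, the map $\varepsilon$ preserves the $\mathcal O$-action.

### Step 5: fixed points

Let $z\in\Psi^H$. Then $H$ acts on the finite set $\coprod_jS(w_j)$, compatibly with its labels. Choose an $H$-embedding of this set in $\Omega$. It gives an $H$-fixed one-letter word $w_z$ and an $H$-equivariant identification $F(w_z)=F(z)$ over $Y$.

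Define $L:\Psi^H\to\Phi^H$ by $Lz=(w_z,x_z)$ and $Lf=(\bar\alpha,\bar\xi)$. Then $\varepsilon\circ NL=\varepsilon$.

The multimorphism $((\iota_j),\theta_z)$ defines an $H$-fixed arrow $\eta_z:z\to Lz$. Equations (2) say exactly that $\eta$ is natural. The arrow $\bar\xi$ associated with $\eta_z$ is an identity, so $\varepsilon(\eta_z)$ is degenerate.

Thus $L$ and the inclusion $\Phi^H\subset\Psi^H$ are inverse marked equivalences for every marking pulled back from $Y^H$. Proposition 4.1 therefore holds for $\Psi$. The argument at the end of §4 now proves Theorem A in case (b). ∎

## 6. Consequences

Call a map $\mathcal P\to\mathcal P'$ of Σ-free simplicial $G$-operads an *equivalence* if $\mathcal P(n)^\Gamma\to\mathcal P'(n)^\Gamma$ is a weak equivalence for all $\Gamma\le G\times\Sigma_n$. The following is May's change-of-operads argument.

**Lemma 6.1.** *Restriction along an equivalence of Σ-free simplicial operads, or of pairs of such operads, is an equivalence of homotopy theories of algebras.*

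*Proof.* Write $\Gamma_\rho$ for the graph of a homomorphism $\rho:H\to\Sigma_n$. By Σ-freeness,
$$(\mathcal P(n)\times_{\Sigma_n}Z^n)^H=\Big(\coprod_\rho\mathcal P(n)^{\Gamma_\rho}\times(Z^n)^{\Gamma_\rho}\Big)\Big/\Sigma_n .$$
The action on the right is free, and $(Z^n)^{\Gamma_\rho}$ is a finite product of fixed-point sets of $Z$. So the two monads $T,T'$ preserve weak equivalences, and $TZ\to T'Z$ is always a weak equivalence.

Take diagonals of two-sided bar constructions. Diagonals preserve products and fixed points. The algebra maps
$$Y\leftarrow B(T,T,Y)\to B(T',T,Y),\qquad B(T',T,Y')\to Y'$$
are weak equivalences: the first by an extra degeneracy, the second levelwise, and the third by two-out-of-three. So $B(T',T,-)$ is homotopy inverse to restriction. ∎

**Proposition 6.2.** *Every Σ-free simplicial $G$-operad $\mathcal P$ receives an equivalence $N\mathcal O\to\mathcal P$ from a Σ-free operad $\mathcal O$ in $G$-categories.*

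*Proof.* We repeat §4 with operads in place of algebras. A word of arity $J$ is now an element of the free operad on the collection $I\mapsto\coprod_k\mathcal P(I)_k$. It is a tree $w$ with leaf set $J$, each of whose vertices $v$ is labelled by a simplex $\sigma_v$ of $\mathcal P(\mathrm{in}\,v)$. By Σ-freeness and induction from the root, labelled trees have no nontrivial automorphisms.

Let $F(w)$ be the nonequivariant categorical operad freely generated by one functor $[\dim\sigma_v]\to F(w)(\mathrm{in}\,v)$ for each $v$. In each arity it is a coproduct of products of these ordinals. So $NF(w)$ is the corresponding free simplicial operad, and the labels define $\mathrm{ev}_w:NF(w)\to\mathcal P$.

Let $D(J)$ consist of the words of arity $J$ and the operad maps $F(w)\to F(w')$ over $\mathcal P$. Let $\mathcal O(J)$ be the Grothendieck construction of $w\mapsto F(w)(J)$ on $D(J)$. A bijection of $J$ relabels the leaves of $w$, which does not change $F(w)$, and acts on $F(w)(J)$. The group $G$ acts as in §4.

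Grafting trees gives coproducts of the operads $F(w)$. So (1), with operadic composition as the operation, makes $\mathcal O$ a $G$-operad and $\varepsilon:N\mathcal O\to\mathcal P$ an operad map. In particular, $\mathcal O$ is Σ-free.

If $\sigma\in\mathcal P(J)_k$ is $\Gamma$-fixed, then so is the pair consisting of the corolla labelled $\sigma$ and its generating simplex. This pair is initial among $\Gamma$-fixed pairs over $\sigma$, by the same freeness argument as in Proposition 4.1. Apply Lemma 3.1. ∎

**Proof of Corollary B.**

(1) Combine Proposition 6.2, Lemma 6.1 and Theorem A.

(2) Let $(\mathcal K,\mathcal L)$ be the given simplicial pair. Sending a simplex to its list of vertices defines a map of pairs $(\mathcal K,\mathcal L)\to(N\mathcal C,N\mathcal O)$. Corresponding fixed-point sets are both empty or both contractible, so this map is an equivalence. Apply Lemma 6.1 and Theorem A.

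To obtain the symmetric bimonoidal structure, choose $G$-fixed nullary and binary operations in $\mathcal C$ and $\mathcal O$. The unique arrows of these operads supply the structure isomorphisms. For example,
$$a\otimes(b\oplus c)=\lambda(\otimes;1,\oplus)(a\otimes b,a\otimes c)\cong(a\otimes b)\oplus(a\otimes c).$$
Each of Laplaza's coherence axioms can be checked in the free algebra on its variables. Its vertices there are sums of distinct squarefree monomials. There is at most one arrow between two such objects, so the axiom holds.

Finally, $\Omega^\infty R$ is an algebra over the Steiner and linear isometries operads of a complete universe, which form an $E_\infty$ $G$-operad pair [May, KMZ]. Apply the result to singular complexes.

(3) By [GMMO, Theorem 0.2], the inclusion of strict algebras in pseudoalgebras has a left adjoint whose unit consists of equivalences of $G$-categories. The counit consists of weak equivalences by a triangle identity, and the left adjoint preserves weak equivalences by two-out-of-three. So the adjunction induces an equivalence of localizations. Apply Theorem A. ∎

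The multiplicative recognition principle says that $\Omega^\infty$ identifies the homotopy categories of connective $E_\infty$ ring $G$-spectra and ringlike $E_\infty$ ring $G$-spaces ([May, §9] for $G=1$, and [KMZ, Part 3]). So (2) realizes every connective $E_\infty$ ring $G$-spectrum as the operadic $K$-theory of a symmetric bimonoidal $G$-category. We make no comparison with other multiplicative machines.

**Example 6.3 (Σ-freeness is needed).** Take $G=1$. Let $W$ be the poset $\{a,a'\}<\{b,c\}<\{e,e'\}$, with the involution exchanging $a,a'$ and $e,e'$. Then $NW$ is a 2-sphere and the involution is a half-turn, so $(NW)/\Sigma_2\simeq S^2$. The quotient category $W/\Sigma_2$ is $[1]\times[1]$.

Let $\mathcal O(I)$ be the poset of $\Sigma_2$-equivariant functions $\{(i,j)\in I^2:i\ne j\}\to W$. In a composite, a pair within one block takes its inner label, and any other pair takes its outer label. This is a reduced operad with $\mathcal O(2)=W$.

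Let $Y$ be the free simplicial algebra on a point. A vertex of an algebra $Z$ determines a map $Y\to Z$, whose homotopy class depends only on the component of that vertex. So the existence of a weak equivalence of this form is invariant under weak equivalences of algebras. It holds for $Z=Y$. It fails for every nerve $Z=NX$, because the component $(NW)/\Sigma_2$ maps through the contractible $N(W/\Sigma_2)$. Hence $Y$ is not weakly equivalent to the nerve of any categorical algebra.

## 7. Proof of Theorem C

The category of algebras is locally presentable. By Kan's transfer theorem [H, 11.3.2], it suffices to show that relative cell complexes built from the maps
$$\mathbb O(G/H\times c\,\mathrm{Sd}^2\Lambda^n_k)\to\mathbb O(G/H\times c\,\mathrm{Sd}^2\Delta^n)$$
are weak equivalences. Here $c$ is left adjoint to $N$.

Filtered colimits of algebras are computed in categories, and nerves and fixed points commute with increasing unions. So it suffices to show that each single pushout of such a map is an injective weak equivalence.

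Recall from [T1] that $B_0=c\,\mathrm{Sd}^2\Delta^n$ is the poset of nonempty chains of nonempty subsets of $[n]$. Put $t=[n]$ and $d=[n]\setminus\{k\}$. Then $A_0=c\,\mathrm{Sd}^2\Lambda^n_k$ consists of the chains containing neither $t$ nor $d$, and it has contractible nerve. Let $B'_0$ consist of the chains not containing $d$.

Let $A\subset B'\subset B$ be the products of these posets with $G/H$. Fix an algebra $X$ and a $G$-functor $f:A\to X$, and write $X[S]=X\amalg_{\mathbb OA}\mathbb OS$.

### Step 1: reduction to $B'$

For a chain $b$, put $p(b)=b\cup\{t\}$ if $d\in b$, and $p(b)=b$ otherwise. Put $r(b)=p(b)\setminus\{d\}$. These are monotone maps fixing $B'_0$. They satisfy $\mathrm{id}\le p\ge r$, and $r$ retracts $B_0$ onto $B'_0$.

The arrow category $X[B]^{[1]}$ is an algebra. By the universal property of the pushout, a $G$-transformation between endofunctors of $B$ that is the identity on $A$ induces a map $X[B]\to X[B]^{[1]}$. We obtain $G$-transformations $\mathrm{id}\Rightarrow p_*\Leftarrow r_*$. Hence $X[B']\to X[B]$ is a split injective weak equivalence.

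### Step 2: a description of $X[B']$

Put $V=G/H\times(A_0\cup\{\emptyset\})$. It contains $A$ as an upward closed subposet. Adjoining $t$ identifies $V$ with $B'\setminus A$. For an algebra $Z$ under $X$, extending $f$ to $B'$ therefore amounts to giving a $G$-functor $h:V\to Z$ and a $G$-transformation $\tau:f\Rightarrow h|_A$.

Let $\mathcal E$ be the enveloping operad of $X$ [BM, §1]. It has the following properties:

- $\mathcal E$-algebras are $\mathcal O$-algebras under $X$, and $\mathcal E(\emptyset)=X$.
- An operad map $\mathcal E\to\mathcal Q$ is an operad map $\mathcal O\to\mathcal Q$ together with an algebra map $X\to\mathcal Q(\emptyset)$.

Since $\mathcal O(\emptyset)=*$, there is an operad map $\mathcal E\to\mathcal O$. So $\mathcal E$ is Σ-free, and rigidity applies to it.

Define a $G$-category $X_V$ with objects $[e;(v_i)_{i\in I}]$, where $e\in\mathcal E(I)$ and $v_i\in V$. An arrow to $[e';(v'_j)_{j\in I'}]$ consists of:

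- an injection $\varphi:I\to I'$ with $v_i\le v'_{\varphi i}$ for all $i$, and $v'_j\in A$ for $j\notin\varphi I$;
- an arrow $\alpha:e\to e'|\varphi$ in $\mathcal E(I)$.

Here $e'|\varphi$ is obtained by inserting $f(v'_j)\in\mathcal E(\emptyset)$ in each input $j\notin\varphi I$.

The composite with $(\psi,\beta):[e';v']\to[e'';v'']$ is $(\psi\varphi,\beta'\alpha)$. The arrow $\beta':e'|\varphi\to e''|\psi\varphi$ is obtained from $\beta$ by inserting the arrow $f(v'_j\le v''_{\psi j})$ in each input $j\notin\varphi I$. This makes sense because $A$ is upward closed.

Associativity and functoriality of $\gamma$ show that $X_V$ is a category, and that
$$u(\varphi_k,\alpha_k)=\Big(\coprod\varphi_k,\ \gamma(u;\alpha_k)\Big)$$
makes it an $\mathcal E$-algebra. It contains $X$ as the full subcategory with $I=\emptyset$. It carries the data $h(v)=[1;v]$ and $\tau_a=(\emptyset\to *,\mathrm{id})$.

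We claim that $X_V$ is universal with these data. Every object is $e(hv_i)$, and every arrow factors as
$$e(hv_i)\xrightarrow{\ \alpha(hv_i)\ }(e'|\varphi)(hv_i)\xrightarrow{\ e'(m_j)\ }e'(hv'_j),\tag{3}$$
where $m_{\varphi i}=h(v_i\le v'_{\varphi i})$ and $m_j=\tau_{v'_j}$ for $j\notin\varphi I$. So there is at most one map to any other $(Z,h,\tau)$.

Conversely, read (3) in $Z$. In a composite of two such arrows, interchange $\beta$ with the $m_j$. Compatibility with composition then reduces to functoriality of $h$ and the naturality identity
$$h(a\le a')\,\tau_a=\tau_{a'}\,f(a\le a').$$
Compatibility with the $\mathcal E$-action is associativity of the action on $Z$. This proves the claim, so $X[B']=X_V$.

### Step 3: $X\to X_V$ is a weak equivalence

Let $X_A\subset X_V$ be the full subcategory of objects with all labels in $A$. The inclusion $X\subset X_A$ has the right adjoint $[e;v]\mapsto e(fv_i)$. The adjunction is $G$-equivariant, so this inclusion is a weak equivalence.

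Let $\Gamma\le G$, and let $z=[e;(v_i)_{i\in I}]$ be $\Gamma$-fixed. By rigidity, $\Gamma$ acts on $I$, and $v:I\to V$ is equivariant. Consider the $\Gamma$-poset
$$P=\prod_{i\in I}\{a\in A:a\ge v_i\}.$$
Sending $(a_i)$ to $(\mathrm{id},\mathrm{id}):z\to[e;(a_i)]$ defines a functor $P\to z\downarrow X_A$.

An arrow under $z$ from $[e;(a_i)]$ to $(\varphi,\alpha):z\to[e';v']$ must itself have data $(\varphi,\alpha)$. It exists exactly when $a_i\le v'_{\varphi i}$ for all $i$. So the functor has the right adjoint $(\varphi,\alpha)\mapsto(v'_{\varphi i})_i$.

This adjunction is $\Gamma$-equivariant. Therefore
$$z\downarrow X_A^\Gamma=(z\downarrow X_A)^\Gamma\simeq P^\Gamma=\prod_{[i]\in I/\Gamma}\{a\in A^{\Gamma_i}:a\ge v_i\},$$
where $\Gamma_i$ is the stabilizer of $i$.

Write $v_i=(gH,b)$. Since $\Gamma_i$ fixes $gH$, the corresponding factor is $\{a\in A_0:a\supseteq b\}$. It has a least element if $b\neq\emptyset$, and it equals $A_0$ if $b=\emptyset$. Every factor is thus contractible. By Quillen's Theorem A, $X_A^\Gamma\to X_V^\Gamma$ is a weak homotopy equivalence.

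Steps 1–3 show that $X\to X[B]$ is an injective weak equivalence. So the model structure exists.

### Step 4: the Quillen equivalence

Simplicial algebras have the model structure created by fixed points. This follows from Quillen's path object argument, using $\mathrm{Sing}|{-}|$ and $(-)^{\Delta^1}$; compare [L, §1].

The functor $\mathrm{Ex}^2$ preserves limits and filtered colimits. Restricting along $N\mathcal O\to\mathrm{Ex}^2N\mathcal O$ makes $\mathrm{Ex}^2NX$ a simplicial algebra, and $NX\to\mathrm{Ex}^2NX$ is a natural weak equivalence of algebras.

By the adjoint functor theorem, $\mathrm{Ex}^2N$ has a left adjoint. It preserves fibrations and weak equivalences by definition. By Theorem A, it induces an equivalence of homotopy categories. Hence it is a right Quillen equivalence. ∎
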